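\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem*{main}{Proposition}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rems}{Remarks}
\numberwithin{equation}{section}

\newcommand{\sh}{\mathrm{sh}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\eCD}{=_{CD}}

\title{Central duplication and ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{quote}
\textbf{Abstract.} We give a short proof of Dehornoy's theorem on the
identity $x(yz)=(xy)(yz)$, starting from the fact that the ordinal operation
$\lambda+\omega^\mu$ satisfies this identity. The free system of rank~$1$
turns out to be $\varepsilon_0$, and the word problem is solvable in
quadratic time for any number of variables.

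\medskip
Key words: central duplication, word problem, Cantor normal form, group
actions on linear orders.

\medskip
MSC 2020: 08A50, 08B20, 20N02, 03E10.
\end{quote}

\bigskip\noindent
Showing that an identity does not force two terms to be equal usually calls
for a model in which they differ. When no useful model is at hand, one has to
be built from the syntax. Dehornoy's method of geometry monoids does this. It
was developed for left self-distributivity~\cite{DBook} and is surveyed
in~\cite{DRew}.

In~\cite{DId}, Dehornoy applied the method to \emph{central duplication},
\[
x(yz)=(xy)(yz). \tag{$CD$}
\]
Call a set with an operation obeying this identity a \emph{CD-system}. The
main theorem of~\cite{DId} solves the word problem of~$(CD)$ and finds free
CD-systems among the cosets of the following group~$G$. There is one generator
$g_\alpha$ for each finite sequence $\alpha$ of $0$'s and $1$'s, the empty
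sequence being written $\varnothing$, and the relations are
\begin{align*}
g_{\gamma0\alpha}\,g_{\gamma1\beta}&=g_{\gamma1\beta}\,g_{\gamma0\alpha},
  \tag{$R_\perp$}\\
g_{\gamma0\alpha}\,g_\gamma&=g_\gamma\,g_{\gamma00\alpha}, \tag{$R_0$}\\
g_{\gamma10\alpha}\,g_\gamma&=g_\gamma\,g_{\gamma01\alpha}\,g_{\gamma10\alpha},
  \tag{$R_{10}$}\\
g_{\gamma11\alpha}\,g_\gamma&=g_\gamma\,g_{\gamma11\alpha}, \tag{$R_{11}$}\\
g_{\gamma1}\,g_\gamma\,g_{\gamma0}&=g_\gamma\,g_{\gamma1}\,g_\gamma,
  \tag{$R_1$}
\end{align*}
for all $\alpha,\beta,\gamma$. Let $\sh_\gamma$ be the endomorphism
$g_\alpha\mapsto g_{\gamma\alpha}$ of~$G$, and put $G_0=\sh_0(G)$. We write
$G/G_0$ for the set of cosets $aG_0$; the same set is denoted
$G_0\backslash G$ in~\cite{DId}.

Our purpose is to give a direct proof of that theorem, with a better complexity
bound.

\begin{main}
\emph{(i)} The word problem of $(CD)$ is decidable in quadratic time. In
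particular, it is primitive recursive.

\emph{(ii)} The formula $a*b=a\,\sh_1(b)\,g_\varnothing\,\sh_1(b^{-1})$
induces a well defined operation on $G/G_0$. This operation makes $G/G_0$ a
CD-system, all of whose monogenic subsystems are free.
\end{main}

The proof in~\cite{DId}, the only earlier one known to us, establishes the
completeness and the convergence of word redressing, using Garside-like
elements and the theory of~\cite{DBook}. It deduces that $G$ is a group of
fractions, and then encodes terms in~$G$. The bound obtained for terms of
size~$n$ is a tower of exponentials of height~$2^n$. A lack of natural examples
is noted in~\cite{DId}, and the appendix of~\cite{DGar} reports no link between
$(CD)$ and familiar objects.

Everything below comes from one example: the operation $\lambda+\omega^\mu$ on
ordinals satisfies~$(CD)$. Imitating it on terms gives~(i). Extending it to
arbitrary linear orders gives an action of~$G$, and hence~(ii). The only
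outside material used is elementary ordinal arithmetic.

Several ideas are borrowed. The computation of Section~3 is Dehornoy's
\cite[Lemma~3.4]{DId}. So is the principle that acyclicity implies freeness
\cite[Proposition~4.9]{DId}, which follows Laver~\cite{Lav} and receives a
different proof here. Larue~\cite{Lar} shortened the acyclicity proof for
self-distributivity by means of a group action, in his case that of braids on a
free group. Treating $\omega^B$ as a functor determined by finite orders comes
from Girard's dilators~\cite{Gir}. Producing a group from an object isomorphic
to its own square, or from coherence isomorphisms, is familiar for Thompson's
group~$F$ \cite{Bri,FL}. Finally, $\varepsilon_0$ is known to be a free algebra
for other operations, namely natural sum and exponentiation; see
\cite[Section~3]{DP}.

Section~1 identifies the free CD-system of rank~$1$, and Section~2 proves~(i).
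Section~3 constructs the operation on cosets, and Section~4 completes the proof
of~(ii).

\section{The ordinal model}

Products without brackets are read from the left, so $abc$ means $(ab)c$. In a
CD-system, we write $a\sqsubset b$ if $b=ac_1\cdots c_k$ for some $k\ge1$ and
some $c_1,\dots,c_k$. This relation is transitive. The system is
\emph{acyclic} if $a\sqsubset a$ never holds.

We begin by reading $(CD)$ as an absorption law.

\begin{lem}\label{absorb}
In a CD-system, let $b_1,\dots,b_k\sqsubset c$, with $k\ge0$. Then, for
every~$a$, we have $ab_1\cdots b_k\,c=ac$, and therefore
$ab_1\cdots b_k\sqsubset ac$.
\end{lem}

\begin{proof}
Say that $c$ \emph{absorbs} $b$ if $abc=ac$ for all~$a$. Identity~$(CD)$ says
that $bz$ absorbs~$b$. If $c$ absorbs $b$ and $d$ absorbs~$c$, then $d$
absorbs~$b$, because
\[
abd=abcd=acd=ad.
\]
Hence $c$ absorbs $b$ whenever $b\sqsubset c$. Now erase $b_k,\dots,b_1$ in
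turn.
\end{proof}

We recall some standard facts~\cite{Sie}. Let $\varepsilon_0$ be the least
ordinal $\xi$ with $\omega^\xi=\xi$, viewed as the set of smaller ordinals. It
is closed under addition and under $\mu\mapsto\omega^\mu$. Each
$\lambda<\varepsilon_0$ has a unique \emph{Cantor normal form}
\begin{equation}\label{cnf}
\lambda=\omega^{\lambda_1}+\dots+\omega^{\lambda_m},\qquad
m\ge0,\quad \lambda>\lambda_1\ge\dots\ge\lambda_m,
\end{equation}
and $\mu<\nu$ implies $\omega^\mu+\omega^\nu=\omega^\nu$.

\begin{defn}
For $\lambda,\mu<\varepsilon_0$, put $\lambda*\mu=\lambda+\omega^\mu$.
\end{defn}

\begin{prop}\label{free}
The system $(\varepsilon_0,*)$ is a free CD-system on the generator~$0$. Every
monogenic subsystem of an acyclic CD-system is isomorphic to it.
\end{prop}

\begin{proof}
Since $\mu<\mu*\nu$, we have
\[
(\lambda*\mu)*(\mu*\nu)=\lambda+\omega^\mu+\omega^{\mu*\nu}
=\lambda+\omega^{\mu*\nu}=\lambda*(\mu*\nu).
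\]
Formula~\eqref{cnf} reads $\lambda=0*\lambda_1*\dots*\lambda_m$, so, by
induction, $0$ generates $\varepsilon_0$.

Let $S$ be a CD-system and $e\in S$. Using~\eqref{cnf}, define
$\varphi:\varepsilon_0\to S$ recursively by
\[
\varphi(\lambda)=e\,\varphi(\lambda_1)\cdots\varphi(\lambda_m).
\]
In particular $\varphi(0)=e$. We show by induction on $\mu$ that
\begin{equation}\label{mono}
\lambda<\mu\quad\Longrightarrow\quad\varphi(\lambda)\sqsubset\varphi(\mu).
\end{equation}
Write $\mu=\mu'+\omega^\nu$ by splitting off the last term of its normal form.
Then $\mu',\nu<\mu$ and $\varphi(\mu)=\varphi(\mu')\varphi(\nu)$. If
$\lambda<\mu'$, the induction hypothesis gives
$\varphi(\lambda)\sqsubset\varphi(\mu')\sqsubset\varphi(\mu)$. Otherwise
$\lambda=\mu'+\xi$ with $\xi<\omega^\nu$, so the normal form of $\lambda$ is
that of $\mu'$ followed by $k\ge0$ terms with exponents
$\nu_1,\dots,\nu_k<\nu$. By induction $\varphi(\nu_i)\sqsubset\varphi(\nu)$,
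and Lemma~\ref{absorb} gives
\[
\varphi(\lambda)=\varphi(\mu')\varphi(\nu_1)\cdots\varphi(\nu_k)
\sqsubset\varphi(\mu')\varphi(\nu)=\varphi(\mu).
\]
This proves~\eqref{mono}.

For arbitrary $\lambda,\mu$, the normal form of $\lambda*\mu$ arises from that
of $\lambda$ by deleting the final terms with exponent less than~$\mu$ and
appending~$\omega^\mu$. By~\eqref{mono} and Lemma~\ref{absorb}, the
corresponding factors can be deleted from the product
$e\,\varphi(\lambda_1)\cdots\varphi(\lambda_m)\,\varphi(\mu)$. Hence
$\varphi(\lambda)\varphi(\mu)=\varphi(\lambda*\mu)$. As $S$ and $e$ are
arbitrary, $(\varepsilon_0,*)$ is free on~$0$.

The image of $\varphi$ is the subsystem generated by~$e$. If $S$ is acyclic,
then $\varphi$ is injective by~\eqref{mono}.
\end{proof}

\section{The word problem}

Let $T$ be the set of terms in the variables $x_1,x_2,\dots$, and let $\eCD$ be
the congruence generated by the instances of~$(CD)$. We write $\bar t$ for the
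class of $t$ in the CD-system $T/{\eCD}$, and $|t|$ for the number of
occurrences of variables in~$t$. Equality of terms is literal equality.

We copy on $T$ first the ordering of the ordinals, which becomes partial, and
then their operation.

\begin{defn}
The relation $s\prec t$ is defined by recursion on~$t$. It never holds if $t$
is a variable. For $t=t_0t_1$, it holds if either $s\prec t_0$, or
\[
s=t_0u_1\cdots u_k\qquad\text{with $k\ge0$ and $u_1,\dots,u_k\prec t_1$.}
\]
Given any two terms $s,t$, write $s=s'u_1\cdots u_k$ with
$u_1,\dots,u_k\prec t$ and $k\ge0$ as large as possible, and put
$s\diamond t=s't$.
\end{defn}

\begin{lem}\label{order}
If $s\prec t$, then \emph{(a)} $\bar s\sqsubset\bar t$, and \emph{(b)}
$r\prec s$ implies $r\prec t$.
\end{lem}

\begin{proof}
We use induction on $t=t_0t_1$. If $s\prec t_0$, both claims follow from the
induction hypothesis for~$t_0$. Suppose $s=t_0u_1\cdots u_k$ with all
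$u_i\prec t_1$. By induction $\bar u_i\sqsubset\bar t_1$, so
Lemma~\ref{absorb} gives~(a).

Let $r\prec s$. Applying the definition $k$ times, we find that either
$r\prec t_0$, or $r=t_0u_1\cdots u_{i-1}v_1\cdots v_l$ with $1\le i\le k$ and
all $v_j\prec u_i$. In the second case, the induction hypothesis for $t_1$
gives $v_j\prec t_1$. In both cases $r\prec t$.
\end{proof}

\begin{lem}\label{diamond}
We have $s\diamond t\eCD st$ for all $s,t$, and $(T,\diamond)$ is a CD-system.
\end{lem}

\begin{proof}
Write $s=s'u_1\cdots u_k$ as in the definition of $s\diamond t$. The first
claim follows from Lemmas~\ref{order}(a) and~\ref{absorb}.

Suppose $t\prec w$. By Lemma~\ref{order}(b), all $u_i\prec w$ as well. By
definition, $(ru)\diamond w=r\diamond w$ whenever $u\prec w$. Hence
\[
(s\diamond t)\diamond w=(s't)\diamond w=s'\diamond w=s\diamond w.
\]
The definitions also give $t\prec t\diamond v$ for every~$v$. Taking
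$w=t\diamond v$ yields~$(CD)$.
\end{proof}

\begin{defn}
The \emph{normal form} of a term is its value in $(T,\diamond)$. That is,
$N(x)=x$ for a variable~$x$, and $N(t_0t_1)=N(t_0)\diamond N(t_1)$.
\end{defn}

\begin{prop}\label{wp}
We have $t\eCD t'$ if and only if $N(t)=N(t')$. For $|t|,|t'|\le n$, this can
be tested in $O(n^2)$ steps.
\end{prop}

\begin{proof}
The map $N$ is a homomorphism to a CD-system, so $t\eCD t'$ implies
$N(t)=N(t')$. The converse holds because $N(t)\eCD t$, by Lemma~\ref{diamond}
and induction.

It remains to count steps, a step being a pointer operation or a comparison of
two variables. Each term is uniquely $xs_1\cdots s_p$ with $x$ a variable, and
is stored as $x$ together with the list of the~$s_i$. Unfolding the definition,
$xs_1\cdots s_p\prec yt_1\cdots t_q$ means that $x=y$ and that, for some $k$
with $0\le k\le p$ and $k<q$,
\begin{equation}\label{unfold}
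s_i=t_i\ \text{ for } i\le k,\qquad s_i\prec t_{k+1}\ \text{ for } k<i\le p.
\end{equation}
Thus $t\prec t$ would imply $t_{k+1}\prec t_{k+1}$, so by induction $\prec$ is
irreflexive. Consequently, $k$ in~\eqref{unfold} can only be the length of the
longest common prefix of the two lists.

A single recursive procedure therefore decides whether $s=t$, $s\prec t$, or
neither. After comparing $x$ with~$y$, it compares $s_1$ with~$t_1$, then $s_2$
with~$t_2$, and so on, until a list ends or it finds $s_{k+1}\ne t_{k+1}$. In
the latter case it compares the remaining $s_i$ with~$t_{k+1}$. The answer is
then read from~\eqref{unfold}. Each $s_i$ enters at most one recursive call, so
the total cost is $O(|s|)$.

Computing $s\diamond t$ also costs $O(|s|)$, since each $s_i$ is compared with
$t$ at most once. Moreover $|s\diamond t|\le|s|+|t|$. So $N(t)$ is obtained by
fewer than $n$ operations $\diamond$ on terms of size at most~$n$, and the same
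holds for $N(t')$.
\end{proof}

This proves part~(i) of the main proposition.

\section{The operation on cosets}

In this section we abbreviate $g_\varnothing$ to~$g$, and $\sh_\gamma(a)$
to~$a_\gamma$. Relations $(R_\perp)$ say that $G_0$ and $\sh_1(G)$ commute
elementwise. For every $c\in G$, we also have
\begin{equation}\label{conj}
g^{-1}c_0\,g=c_{00},\qquad g^{-1}c_{10}\,g=c_{01}c_{10},\qquad
g^{-1}c_{11}\,g=c_{11}.
\end{equation}
Indeed, these equalities hold when $c$ is a generator, and each side is a
homomorphism in~$c$. For $c_{01}c_{10}$, this last point uses the commutation
just noted.

\begin{prop}[Dehornoy]\label{cosets}
The operation $*$ of $G$ induces an operation on $G/G_0$, and the induced
operation satisfies~$(CD)$.
\end{prop}

\begin{proof}
Put $[b]=b_1\,g\,b_1^{-1}$, so that $a*b=a[b]$. By~\eqref{conj} and
commutation,
\begin{align*}
(ac_0)*b&=a\,b_1\,c_0\,g\,b_1^{-1}
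 =a\,b_1\,g\,c_{00}\,b_1^{-1}=(a*b)\,c_{00},\\
a*(bc_0)&=a\,b_1\,c_{10}\,g\,c_{10}^{-1}\,b_1^{-1}
 =a\,b_1\,g\,c_{01}\,b_1^{-1}=(a*b)\,c_{01}.
\end{align*}
So $(a*b)G_0$ depends only on $aG_0$ and~$bG_0$.

Next put $d=b_1c_{11}\in\sh_1(G)$, so that $(b*c)_1=d\,g_1\,c_{11}^{-1}$. As
$c_{11}$ commutes with~$g$, we have $[b]=d\,g\,d^{-1}$ and
$[b*c]=d\,g_1\,g\,g_1^{-1}d^{-1}$. Relation $(R_1)$ now gives
\[
[b]\,[b*c]=d\,(g\,g_1\,g)\,g_1^{-1}d^{-1}
=d\,(g_1\,g\,g_0)\,g_1^{-1}d^{-1}=[b*c]\,g_0.
\]
Multiplying by $a$ on the left, we obtain $(a*b)*(b*c)=(a*(b*c))\,g_0$, and
$g_0$ lies in~$G_0$.
\end{proof}

\section{An action on a linear order}

By Proposition~\ref{free}, it remains to show that $G/G_0$ is acyclic. We shall
make $G$ act on a linear order, with a point that is fixed by $\sh_0(G)$ and
$\sh_1(G)$ and moved upwards by~$g_\varnothing$. To this end we extend
$\lambda+\omega^\mu$ to linear orders, where $(CD)$ holds up to a natural
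isomorphism. From now on, all orders are linear, embeddings are strictly
increasing maps, and maps are composed from right to left.

\begin{defn}
For an order $B$, let $\omega^B$ be the set of finite nonincreasing sequences
in~$B$. It is ordered lexicographically, a proper prefix being smaller. For
orders $A,B$, let
\[
A*B=(\{0\}\times A)\cup(\{1\}\times\omega^B)
\]
be the ordered sum $A+\omega^B$. We write $o$ for the least point of the second
summand, namely the pair formed by $1$ and the empty sequence. For embeddings
$f_A:A\to A'$ and $f_B:B\to B'$, the embedding $f_A*f_B:A*B\to A'*B'$ acts by
$f_A$ on the first summand, and by $f_B$, entry by entry, on the second.
\end{defn}

This construction respects composition, identity maps and inclusions of
suborders, and $f_A*f_B$ always sends $o$ to~$o$. If $A,B$ are well-orders of
types $\lambda,\mu<\varepsilon_0$, then $A*B$ is a well-order of type
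$\lambda*\mu$, since Cantor normal forms compare lexicographically.

\begin{lem}\label{theta}
There are isomorphisms $\theta_{A,B,C}:(A*B)*(B*C)\to A*(B*C)$ such that
$\theta_{A,B,C}(o)>o$ and, for all embeddings $f_A,f_B,f_C$ of $A,B,C$ into
$A',B',C'$ respectively,
\begin{equation}\label{nat}
\bigl(f_A*(f_B*f_C)\bigr)\circ\theta_{A,B,C}
=\theta_{A',B',C'}\circ\bigl((f_A*f_B)*(f_B*f_C)\bigr).
\end{equation}
\end{lem}

\begin{proof}
Identify $B$ with the set of points below $o$ in $B*C$. Inside $\omega^{B*C}$,
let $W_n$ consist of the sequences made of $n$ entries $o$ followed by a
sequence in~$\omega^B$. Let $U$ consist of the sequences whose first entry is
above~$o$. Each $W_n$ is a copy of~$\omega^B$, and
$\omega^{B*C}=W_0+W_1+W_2+\dots+U$. Hence
\[
\begin{array}{rcccccccccl}
(A*B)*(B*C)&=&A&+&\omega^B&+&W_0&+&W_1&+&\cdots\ +\ U,\\[2pt]
A*(B*C)&=&A&+&W_0&+&W_1&+&W_2&+&\cdots\ +\ U.
\end{array}
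\]
Let $\theta_{A,B,C}$ send each summand of the first line to the one below it.
It is the identity on $A$ and on~$U$, it identifies $\omega^B$ with~$W_0$, and
it maps $W_n$ to $W_{n+1}$ by prefixing one more entry~$o$. This is an
isomorphism. The point $o$ of either order is the least point of its
summand~$W_0$, so $\theta_{A,B,C}(o)>o$.

The embedding $f_B*f_C$ sends $o$ to $o$ and restricts to $f_B$ below~$o$. So
the two induced embeddings in~\eqref{nat} respect the displayed decompositions.
They agree on $A$ and on~$U$, and on every copy of $\omega^B$ they apply $f_B$
entry by entry. This gives~\eqref{nat}.
\end{proof}

The next lemma will account for relation $(R_1)$.

\begin{lem}\label{coh}
For all orders $A,B,C,D$, we have
\begin{multline*}
(\id*\theta_{B,C,D})\circ\theta_{A,\,B*C,\,C*D}\circ(\theta_{A,B,C}*\id)\\
=\theta_{A,\,B,\,C*D}\circ(\id*\theta_{B,C,D})\circ\theta_{A*B,\,B*C,\,C*D}.
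\end{multline*}
\end{lem}

\begin{proof}
Both sides are isomorphisms
\[
\bigl((A*B)*(B*C)\bigr)*\bigl((B*C)*(C*D)\bigr)\longrightarrow A*(B*(C*D)).
\]
If $A,B,C,D$ are finite, the source and target are well-orders. There is at
most one isomorphism between two well-orders, so the two sides agree.

In general, a point $p$ of the source involves only finitely many elements of
$A,B,C,D$. It therefore belongs to the source built from suitable finite
suborders. By~\eqref{nat} applied to inclusions, each of the six maps restricts
to the corresponding map for these suborders. So the two sides agree at~$p$.
\end{proof}

To turn these isomorphisms into automorphisms, we need an order equal to its
own square. The usual iteration provides one (compare~\cite{Ada}). Let $L_0$ be
empty and put $L_{n+1}=L_n*L_n$. By induction, $L_n$ is a suborder
of~$L_{n+1}$. Let $L$ be the union of this chain. Every finite sequence in $L$
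lies in some~$L_n$, so
\[
L*L=\bigcup_n\,(L_n*L_n)=L
\]
as ordered sets. Thus $o\in L$, the map $\theta=\theta_{L,L,L}$ belongs to
$\Aut(L)$, and $f\mapsto f*\id$ and $f\mapsto\id*f$ are endomorphisms of the
group $\Aut(L)$.

\begin{prop}\label{action}
The group $G$ acts on $L$ by order automorphisms, in such a way that $\sh_0(G)$
and $\sh_1(G)$ fix~$o$, and $g_\varnothing\cdot o>o$.
\end{prop}

\begin{proof}
Define $h_\alpha\in\Aut(L)$ by
\[
h_\varnothing=\theta,\qquad h_{0\alpha}=h_\alpha*\id,\qquad
h_{1\alpha}=\id*h_\alpha.
\]
We check that the $h_\alpha$ satisfy the relations of~$G$. The two
endomorphisms above carry a relation with prefix $\gamma$ to the same relation
with prefix $0\gamma$ or~$1\gamma$, so we may assume $\gamma=\varnothing$.

Both sides of $(R_\perp)$ equal $h_\alpha*h_\beta$. Relations $(R_0)$,
$(R_{10})$ and $(R_{11})$ are~\eqref{nat} with $(f_A,f_B,f_C)$ equal to
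$(h_\alpha,\id,\id)$, $(\id,h_\alpha,\id)$ and $(\id,\id,h_\alpha)$
respectively. For the second of these, note that
$(\id*h_\alpha)*(h_\alpha*\id)=h_{01\alpha}\circ h_{10\alpha}$. Relation
$(R_1)$ is Lemma~\ref{coh} with $A=B=C=D=L$.

So $g_\alpha\mapsto h_\alpha$ defines an action. All $h_{0\alpha}$ and
$h_{1\alpha}$ fix~$o$, and $\theta(o)>o$ by Lemma~\ref{theta}.
\end{proof}

\begin{prop}\label{acyclic}
The CD-system $G/G_0$ is acyclic. Hence all its monogenic subsystems are free.
\end{prop}

\begin{proof}
Since $G_0$ fixes $o$, the point $a\cdot o$ depends only on the coset~$aG_0$.
Since $\sh_1(b)$ fixes $o$ and the action preserves the order,
\[
(a*b)\cdot o=a\,\sh_1(b)\,g_\varnothing\cdot o\;>\;a\,\sh_1(b)\cdot o=a\cdot o.
\]
Thus $aG_0\sqsubset a'G_0$ implies $a\cdot o<a'\cdot o$, and so
$aG_0\ne a'G_0$. Freeness follows from Proposition~\ref{free}.
\end{proof}

Propositions~\ref{cosets} and~\ref{acyclic} give part~(ii), and the proof is
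complete.

\begin{rems}
(i) Take $S=\varepsilon_0$ and $e=0$ in~\eqref{mono}. As $\lambda<\lambda*\mu$
always holds, the relation $\sqsubset$ on $\varepsilon_0$ is the usual order.
So the linear order on the free CD-system of rank~$1$ found in
\cite[Proposition~4.8]{DId} is a well-order of type~$\varepsilon_0$.

(ii) Evaluation in ordinals cannot replace Section~2. The identity
$xyzyz=xzyyz$ holds in $(\varepsilon_0,*)$, as the three cases $y<z$, $y=z$,
$y>z$ show. It does not follow from~$(CD)$, since its two sides are distinct
normal forms.

(iii) The longer route of~\cite{DId} also yields information on $G$ itself,
such as its description by fractions and the solution of its own word problem.
These by-products are neither used nor reproved here.
\end{rems}

\end{document}
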